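\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vI}{\mathcal{I}}
\newcommand{\vS}{\mathcal{S}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\I}{\operatorname{i}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{MCG}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Big Torelli groups: short proofs]{Big Torelli groups: short proofs of generation and commensuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a surface of infinite type. Aramayona, Ghaswala, Kent, McLeay, Tao and Winarski proved that the Torelli group $\vI(\Sigma)$ is the closure of its compactly supported elements and that, when $\Sigma$ has no boundary, its abstract commensurator is the mapping class group. We give simpler proofs of both theorems. The first is a direct construction, with no handle shifts. The second works with separating curves in place of the Torelli complex, treats every genus at once, and quotes no rigidity theorem for finite--type surfaces.
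\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a connected oriented surface of \emph{infinite type}, meaning that $\pi_1(\Sigma)$ is not finitely generated, and its boundary components, if any, are circles. The \emph{mapping class group} $\Mod(\Sigma)$ consists of the homeomorphisms fixing $\partial\Sigma$ pointwise, up to isotopy, and carries the quotient of the compact-open topology. Orientation-reversing classes are included when $\partial \Sigma$ is empty. The \emph{Torelli group} $\vI(\Sigma)$ is the kernel of the action on $H_1(\Sigma)=H_1(\Sigma;\ZZ)$.

The study of these groups was begun by Aramayona, Ghaswala, Kent, McLeay, Tao and Winarski \cite{AGKMTW}. In this note we reprove their two main theorems by shorter and more elementary arguments.

\subsection*{Generation}

Write $\vI_c(\Sigma)$ for the group of compactly supported elements of $\vI(\Sigma)$.

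\begin{thm}[\cite{AGKMTW}]\label{thm.generation}
If $\Sigma$ has infinite type, then $\vI(\Sigma)=\ol{\vI_c(\Sigma)}$.
\end{thm}

\subsection*{Commensurations}

The \emph{abstract commensurator} $\Comm(G)$ of a group $G$ consists of the isomorphisms between finite-index subgroups of $G$, two being identified when they coincide on a subgroup of finite index.

\begin{thm}[\cite{AGKMTW}]\label{thm.commensurator}
If $\Sigma$ has infinite type and empty boundary, then the natural maps
\[
\Mod(\Sigma)\to\Aut\vI(\Sigma)\to\Comm\vI(\Sigma)
\]
are isomorphisms.
\end{thm}

\subsection*{Earlier work and idea of the proofs}

In \cite{AGKMTW}, a Torelli element is first shown to be a limit of compactly supported classes. That step rests on the theory of handle shifts due to Patel--Vlamis \cite{PV} and Aramayona--Patel--Vlamis \cite{APV}. The approximating classes are then corrected on homology. We instead build the approximation in one step, one complementary component at a time. Matching complementary pieces is an idea from \cite{PV}, and Fanoni--Hensel--Vlamis \cite{FHV} realize automorphisms of homology piece by piece in a related way.

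The finite--type versions of Theorem \ref{thm.commensurator} are due to Farb--Ivanov \cite{FI}, Brendle--Margalit \cite{BM} and Kida \cite{Kida}. The proof in \cite{AGKMTW} adapts the work of Bavard--Dowdall--Rafi \cite{BDR} to recognize separating twists and bounding pair maps, and then applies the rigidity theorems of Kida and Korkmaz \cite{Korkmaz} along an exhaustion. We keep the overall plan, which is Ivanov's \cite{Ivanov}, and simplify both halves.

On the algebraic side, one lemma about commuting with conjugates singles out the separating twists, so bounding pairs are never needed. The condition on countable conjugacy classes is taken from \cite{BDR}. Our other two conditions are in the spirit of Rubin's description of supports by commutators \cite{Rubin}.

On the combinatorial side, we observe that a subsurface of $\Sigma$ can be given as many boundary curves as we like without changing its genus or punctures. The arcs between boundary curves then suffice to form a simplicial triangulation, and rigidity has a short direct proof. The ingredients have precedents. Sides and triangulations appear in \cite{Ivanov}, and the passage to an exhaustion follows \cite{BDR,AGKMTW}. Lemma \ref{lem.adjacent} is a variant of the pentagon arguments of Korkmaz \cite{Korkmaz} and Luo \cite{Luo}. Spreading rigidity by a generating set is a method of Aramayona--Leininger \cite{AL}, and generation by the half-twists of a cell decomposition is known from work of Qiu \cite{Qiu}.

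Besides elementary surface topology, we quote only the surjectivity of the symplectic representation and the four standard facts listed in Section \ref{sec.facts}.

\section{Definitions}

\subsection{Surfaces}

A \emph{puncture} is an isolated planar end. A \emph{complementary component} of a subsurface $K$ is the closure of a component of $\Sigma\sm K$. We call a compact connected subsurface $K$ \emph{full} if each complementary component is noncompact and meets $K$ in a single circle. Every compact set lies in the interior of a full subsurface. To see this, enclose it in a compact connected subsurface, add bands until each complementary component is attached along one circle, and add the compact complementary components.

We include a proof of the following well-known fact.

\begin{lem}\label{lem.pure}
Every $f\in\vI(\Sigma)$ preserves orientation and fixes every end.
\end{lem}

\begin{proof}
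Let $\epsilon=\pm1$ record whether $f$ preserves orientation. Let $V$ be a complementary component of a full subsurface, attached along $\gamma$, and let $1_V$ be the indicator function of its set of ends. A proper line from an end $e$ to an end $e'$ has algebraic intersection $1_V(e)-1_V(e')$ with $\gamma$, suitably oriented. As $f(\gamma)$ is homologous to $\gamma$, the function $1_V-\epsilon 1_{f(V)}$ is constant.

If $\epsilon=-1$, then $\Sigma$ has no boundary and no genus, so it has infinitely many ends. Choose three disjoint $V_1,V_2,V_3$ as above. The ends of $f(V_i)$ are exactly those outside $V_i$, so the disjoint sets $f(V_1)$ and $f(V_2)$ both contain the ends of $V_3$. This is absurd, so $\epsilon=1$. If now $f(e)\ne e$, choose $V$ containing $e$ and disjoint from $f(V)$. Our constant function then equals $1$ at $e$ and $-1$ at $f(e)$.
\end{proof}

\subsection{Curves and domains}

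For the rest of this section $\Sigma$ has no boundary. A \emph{curve} is the isotopy class of a simple closed curve bounding neither a disk nor a once-punctured disk. Two curves \emph{cross} if their geometric intersection number $\I(\cdot,\cdot)$ is positive, and are \emph{disjoint} otherwise. A curve is determined by the curves that it crosses.

A \emph{domain} is a closed connected subsurface whose boundary consists of finitely many distinct \emph{separating} curves; $\Sigma$ itself is allowed. A curve is \emph{in} a domain $R$ if it can be isotoped into $R$ and is not a boundary curve. The \emph{sides} of a separating curve are the two domains that it bounds. Following \cite{BDR}, a domain is \emph{principal} if it has finite type and its complementary components have infinite type. Adding the finite--type complementary components to large full subsurfaces, we see that principal domains exhaust $\Sigma$.

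\subsection{Mapping classes}\label{sec.facts}

We write $T_c$ for the Dehn twist about $c$, and use the following facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{F.twist} \emph{Twists} \cite[Chapter 3]{FM}. We have $gT_cg^{-1}=T_{g(c)}^{\pm1}$, with sign $+$ when $g$ preserves orientation. A product of nonzero powers of twists about distinct disjoint curves determines the curves and their exponents. Nonzero powers of two twists commute exactly when the curves are disjoint. For all curves $c,x,y$ and all $m\in\ZZ$,
\begin{equation}\label{eq.twist}
\bigl|\,\I(T_c^m(x),y)-|m|\I(x,c)\I(c,y)\,\bigr|\le \I(x,y).
\end{equation}

\item\label{F.alex} \emph{The Alexander method} \cite{FM,HMV}. On a surface without boundary that has infinite type or has $\chi\le-3$, a homeomorphism fixing every curve is isotopic to the identity.

\item\label{F.NT} \emph{Nielsen--Thurston normal form} (\cite{BLM}; see \cite[Section 2]{BDR} for infinite type). If $f$ is supported in a finite--type subsurface, then some power $f^k$, $k \geq 1$, and all powers of $f^k$, have the following form. There is a finite set $\sigma$ of disjoint curves, invariant under the centralizer of the element, such that the element preserves each component of $\Sigma\sm\sigma$ and is the identity or pseudo-Anosov there. Only finite--type components can be pseudo-Anosov. If there are none, the element is $\prod_{a\in\sigma}T_a^{n_a}$ with all $n_a\neq0$.

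\item\label{F.polish} The group $\Mod(\Sigma)$ is Polish \cite{APV}.
\end{enumerate}

\begin{lem}\label{lem.limit}
If $y$ crosses $z$ and $g$ fixes $T_z^j(y)$ for infinitely many $j$, then $g$ fixes $z$.
\end{lem}

\begin{proof}
For these $j$ and any curve $x$ we have $\I(T_z^j(y),x)=\I(T_z^j(y),g(x))$. Dividing by $|j|$ and using \eqref{eq.twist} gives $\I(z,x)=\I(g^{-1}(z),x)$.
\end{proof}

\begin{lem}\label{lem.enough}
Let $R$ be a domain with at least one separating curve in it.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given finitely many curves in $R$, some separating curve in $R$ crosses them all. If $R$ has finite type, then it is filled by two separating curves.
\item Let $g$ be a homeomorphism of $\Sigma$ or of $R$ fixing every separating curve in $R$. Then $g$ preserves $R$ up to isotopy. If $R$ has infinite type or $\chi(R)\le-3$, then $g$ is isotopic to the identity on $R$.
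\end{enumerate}
\end{lem}

\begin{proof}
For (a), pass to a large finite--type domain inside $R$ and apply a high power of a pseudo-Anosov map of that domain to a separating curve. For (b), let $z$ be any curve in $R$, and choose a separating $y$ in $R$ that crosses it. All the curves $T_z^j(y)$ are separating, so $g(z)=z$ by Lemma \ref{lem.limit}. Thus $g$ fixes every curve in $R$. It therefore preserves the subsurface $R$ that they fill, and \ref{F.alex} applies.
\end{proof}

\section{Approximation by compactly supported elements}

In this section $\Sigma$ may have boundary. We begin with a standard realization lemma.

\begin{lem}\label{lem.realize}
Let $U,U'$ be compact connected oriented surfaces with nonempty boundary, and let $\beta\colon\partial U\to\partial U'$ be an orientation-preserving homeomorphism. Let $A\colon H_1(U)\to H_1(U')$ be an isomorphism that preserves the intersection forms and satisfies $A[\gamma]=[\beta(\gamma)]$ for each boundary circle $\gamma$. Then $\beta$ extends to a homeomorphism $U\to U'$ inducing $A$.
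\end{lem}

\begin{proof}
The two surfaces have the same genus, so $\beta$ has some extension, and we may assume that $U=U'$ and $\beta$ is the identity. Let $D<H_1(U)$ be spanned by the boundary classes, and let $S\subset U$ be a subsurface with one boundary circle that carries all the genus. Then $A$ induces a symplectic automorphism of $H_1(U)/D\cong H_1(S)$. This is realized by a homeomorphism supported in $S$ \cite[Theorem 6.4]{FM}. So we may assume that $A(x)=x+\lambda(x)$ with $\lambda\in\Hom(H_1(U)/D,D)$.

Composing such automorphisms adds the $\lambda$'s. It therefore suffices to treat $\lambda(x)=\pm\langle a,x\rangle[\gamma]$, where $a$ is a nonseparating curve in $S$ and $\gamma$ is a boundary circle. This case is realized by $T_{a'}T_a^{-1}$ or its inverse, where $a$, $a'$ and $\gamma$ bound a pair of pants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.generation}]
Nearby homeomorphisms send a given loop to homotopic loops, so $\vI(\Sigma)$ is closed. Let $f$ be a homeomorphism acting trivially on $H_1(\Sigma)$ and let $K$ be a full subsurface. It suffices to find a compactly supported $g$ that acts trivially on $H_1(\Sigma)$ and equals $f$ on $K$.

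Choose a full subsurface $L$ whose interior contains $K\cup f(K)$. For a complementary component $W$ of $K$, put
\[
W'=f(W),\qquad U=W\cap L,\qquad U'=W'\cap L .
\]
Both $U$ and $U'$ are compact and connected. Below, $V$ ranges over the complementary components of $L$. Since $f$ fixes the ends, $V\subset W$ if and only if $V\subset W'$. Likewise $W$ and $W'$ contain the same components of $\partial\Sigma$. Hence there is an orientation-preserving homeomorphism $\beta\colon\partial U\to\partial U'$ which is $f$ on the circle $W\cap K$ and the identity on the other circles.

By excision, $H_*(W,U)$ is the sum of the groups $H_*(V,V\cap L)$ with $V\subset W$. It is thus a summand of $H_*(\Sigma,L)$, and it vanishes in degree two because each $V$ is noncompact. The exact sequence of $(W,U)$ now gives
\[
H_1(U)=\ker\bigl(H_1(W)\to H_1(\Sigma)\to H_1(\Sigma,L)\bigr),
\]
and the same holds for $U'\subset W'$. As $f$ acts trivially on $H_1(\Sigma)$, the isomorphism $f_*\colon H_1(W)\to H_1(W')$ restricts to an isomorphism $A\colon H_1(U)\to H_1(U')$.

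This $A$ preserves the intersection forms. The equation $A[\gamma]=[\beta(\gamma)]$ is clear for $\gamma=W\cap K$ and for $\gamma\subset\partial\Sigma$. For $\gamma=V\cap L$, the subsurfaces $V$ and $f(V)$ of $W'$ have the same ends and contain the same components of $\partial\Sigma$. Their difference is therefore a finite chain in $W'$ with boundary $\gamma-f(\gamma)$, so the equation holds here too.

Lemma \ref{lem.realize} gives a homeomorphism $U\to U'$ extending $\beta$ and inducing $A$. Define $g$ to be $f$ on $K$, this homeomorphism on each $U$, and the identity on each $V$. These pieces are glued along separating circles, so their homology groups generate $H_1(\Sigma)$. On each of them $g_*$ agrees with $f_*$ or with the identity. Hence $g$ acts trivially on $H_1(\Sigma)$.
\end{proof}

\section{Commensurations of the Torelli group}

From now on $\Sigma$ has no boundary.

\subsection{The graph of separating curves}

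Let $\vS(\Sigma)$ be the graph whose vertices are the separating curves and whose edges join distinct disjoint curves. We set $\chi(R)=-\infty$ for a domain of infinite type.

\begin{lem}\label{lem.domains}
Let $\phi\in\Aut\vS(\Sigma)$ and let $R$ be a domain with at least two boundary curves. Then $\phi(\partial R)$ is the boundary of a domain $\phi(R)$. The separating curves in $\phi(R)$ are the images of those in $R$, and $\chi(\phi(R))=\chi(R)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem.enough}(a), two neighbors of $c$ in $\vS(\Sigma)$ are on the same side of $c$ if and only if some neighbor of $c$ crosses both. So $\phi$ preserves the relation ``$c$ separates $x$ from $y$''. A finite set of two or more disjoint separating curves is the boundary of a domain exactly when no member separates two others. A further disjoint curve is in that domain exactly when no member separates it from another member. This proves the first two claims.

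If $R$ has finite type, a maximal family of disjoint separating curves in $R$ cuts it into pieces of Euler characteristic $-1$, arranged in a tree. So the family has $-\chi(R)-1$ members. If $R$ has infinite type, there are arbitrarily large families.
\end{proof}

\subsection{Automorphisms of the graph}

Our next goal is the following.

\begin{thm}\label{thm.graph}
Every automorphism of $\vS(\Sigma)$ is induced by a unique element of $\Mod(\Sigma)$.
\end{thm}

Fix $\phi\in\Aut\vS(\Sigma)$ and a finite--type domain $X$ with at least five boundary curves, and put $X'=\phi(X)$.

\subsection*{Arcs}

Form a closed surface $\ol X$ by collapsing each boundary curve of $X$ to a \emph{marked point} and filling in the punctures, which we still call punctures. Define $\ol{X'}$ likewise, and use $\phi$ to identify the two sets of marked points. Isotopies fix the marked points and the punctures.

Let $Q$ be a set of two or three marked points and let $k\in\{0,1\}$. A \emph{$(Q,k)$-disk} is a disk containing $Q$, no other marked point, and exactly $k$ punctures. A separating curve $z$ in $X$ bounds such a disk if and only if $z$ and the curves of $Q$ form the boundary of a domain with $\chi=1-|Q|-k$. Indeed, if that domain has genus $g$ and $k'$ punctures, then the condition reads $2g+k'=k\le 1$. By Lemma \ref{lem.domains}, $\phi$ sends $(Q,k)$-disks to $(Q,k)$-disks.

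An \emph{arc} is the isotopy class of an embedded path that joins two distinct marked points and otherwise avoids marked points and punctures. Taking neighborhoods identifies arcs from $p$ to $q$ with $(\{p,q\},0)$-disks. So $\phi$ gives an endpoint-preserving bijection from the arcs of $\ol X$ to those of $\ol{X'}$. It preserves disjointness of an arc from a separating curve, disjointness of two arcs with four distinct endpoints, and containment of an arc in a $(Q,k)$-disk, since each of these is a statement about disjointness of curves. We keep all arcs and curves in minimal position by using geodesic representatives.

Two arcs are \emph{adjacent} if they share exactly one endpoint and are otherwise disjoint.

\begin{lem}\label{lem.adjacent}
The map $\phi$ preserves adjacency.
\end{lem}

\begin{proof}
Let $\alpha$ join $p$ to $q$ and let $\beta$ join $q$ to $r\ne p$. We claim that they are adjacent if and only if
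\begin{enumerate}[label=(\roman*)]
\item they lie in a $(\{p,q,r\},0)$-disk $D$, and
\item there are disjoint arcs $\gamma$ from $r$ to $s$ and $\delta$ from $p$ to $t$, with $p,q,r,s,t$ distinct, such that $\gamma$ misses $\alpha$ and $\delta$ misses $\beta$.
\end{enumerate}
Both conditions are preserved by $\phi$. If $\alpha$ and $\beta$ are adjacent, let $D$ be a neighborhood of the path $\alpha\cup\beta$, and prolong that path at both ends to get $\gamma$ and $\delta$.

Conversely, let $\gamma_0$ and $\delta_0$ be the initial segments of $\gamma$ and $\delta$ up to $\partial D$. Cutting $D$ along $\gamma_0$ leaves a disk with two interior marked points, so $\alpha$ is the only arc from $p$ to $q$ in $D$ that misses $\gamma_0$. Similarly $\beta$ is the only arc from $q$ to $r$ in $D$ that misses $\delta_0$. But cutting $D$ along both segments leaves a disk, in which $q$ can be joined to $p$ and $r$ by adjacent arcs. These must be $\alpha$ and $\beta$.
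\end{proof}

For adjacent $\alpha$ and $\beta$, the disk $D$ in (i) is a neighborhood of $\alpha\cup\beta$. It contains exactly two arcs from $p$ to $r$ that are adjacent to both, one running along each side of $\alpha\cup\beta$. We call them the \emph{third sides} of $\alpha$ and $\beta$. By this description, $\phi$ sends them to the third sides of $\phi(\alpha)$ and $\phi(\beta)$. Note that the third sides are $H_\alpha(\beta)$ and $H_\alpha^{-1}(\beta)$, where $H_\alpha$ is the half-twist about $\alpha$.

\begin{prop}\label{prop.local}
Suppose that the number of boundary curves of $X$ is large enough, in terms of its genus and number of punctures. Then some homeomorphism $h\colon X\to X'$ agrees with $\phi$ on the boundary curves and on all separating curves in $X$.
\end{prop}

\begin{proof}
A closed surface has simplicial triangulations with any sufficiently large number of vertices. So we may choose a simplicial triangulation $\tau$ of $\ol X$ whose vertices are the marked points, with the punctures in the interiors of distinct faces.

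\smallskip
\emph{Step 1: constructing $h$.} Two distinct edges of $\tau$ are either disjoint or adjacent, so the same holds for their images. Thus $\phi$ embeds the $1$-skeleton of $\tau$ in $\ol{X'}$. A face $t$ with $k$ punctures has a neighborhood that is a $(Q,k)$-disk. Hence the image of $\partial t$ bounds a disk $t'$ whose interior contains no marked point and at most $k$ punctures. An edge entering the interior of $t'$ would join two of its corners, and this is impossible since $\tau$ has no multiple edges. So the interiors of the $t'$ are distinct components of the complement of the embedded graph.

Mapping each $t$ onto $t'$ therefore gives a continuous injection $h\colon\ol X\to\ol{X'}$, which is a homeomorphism by invariance of domain. Now $X$ and $X'$ have the same genus, number of boundary curves and Euler characteristic, so they have the same number of punctures. Each $t'$ therefore has as many punctures as $t$, and we arrange that $h$ matches them. We may regard $h$ as a homeomorphism $X\to X'$.

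\smallskip
\emph{Step 2: $h$ agrees with $\phi$ on all arcs.} Call a simplicial triangulation on the marked points \emph{good} if $h$ and $\phi$ agree on its edges. Let $e$ be an edge of a good triangulation $\rho$. We claim that $H_e^{\pm1}(\rho)$ is good. The half-twist fixes every edge not adjacent to $e$. If $e'$ is adjacent to $e$, then $h$ and $\phi$ send the two third sides $H_e^{\pm1}(e')$ to the same pair of arcs. Choose a third edge $e''$ at the common vertex of $e$ and $e'$. It shares no endpoint with the third sides, misses one of them, and meets the other exactly once, hence essentially. As $h(e'')=\phi(e'')$, the maps agree on each third side. This proves the claim.

Let $B$ be the group generated by the half-twists about the edges of $\tau$. Since $bH_e^{\pm1}(\tau)=H_{b(e)}^{\pm1}(b(\tau))$, induction on word length shows that $b(\tau)$ is good for every $b\in B$. It remains to show that every arc $\alpha$ is an edge of some $b(\tau)$.

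Consider the cell decomposition dual to $\tau$, drawn so that the punctures are among its vertices. Each open cell contains one marked point. We induct on the number of times that $\alpha$ passes from one cell to another. Suppose $\alpha$ visits only the cells of its endpoints. These share exactly one dual edge, and together with it they form an open disk with two marked points and no punctures. So $\alpha$ is an edge of $\tau$.

Otherwise $\alpha$ visits the cell of a third marked point $r$. Join $r$ to $\alpha$ by a path in this cell that meets $\alpha$ only at its end, and drag $\alpha$ along the path to $r$. This splits $\alpha$ into adjacent arcs $\alpha_1,\alpha_2$ of which $\alpha$ is a third side, and each $\alpha_i$ changes cell fewer times than $\alpha$. By induction $\alpha_i=b_i(e_i)$ with $b_i\in B$ and $e_i$ an edge of $\tau$. Then
\[
\alpha=H_{\alpha_1}^{\pm1}(\alpha_2)=b_1H_{e_1}^{\pm1}b_1^{-1}b_2(e_2).
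\]

\smallskip
\emph{Step 3: $h$ agrees with $\phi$ on separating curves.} Let $x$ be a separating curve in $X$ and put $y=h^{-1}\phi(x)$. By Step 2, $x$ and $y$ miss the same arcs. Let $Y$ be a side of $x$ in $\ol X$ with at least two marked points. The arcs in $Y$ fill $Y$, so $Y$ lies in a side $Y'$ of $y$. The arcs in $Y'$ fill $Y'$ and miss $x$, so $x$ is peripheral in $Y'$. That is, $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.graph}]
Uniqueness is Lemma \ref{lem.enough}(b). For existence, exhaust $\Sigma$ by principal domains $K_1\subset K_2\subset\cdots$, with $\chi(K_1)\le-3$ and with the curves of $\partial K_i$ in $K_{i+1}$. Fix a hyperbolic metric in which all the $\partial K_i$ are geodesic.

A complementary component of $K_i$ has infinite genus or infinitely many ends. So it contains arbitrarily many separating curves that cut off pairwise disjoint subsurfaces. Joining all but one of them to $K_i$ by bands, we enlarge $K_i$ to a domain $X$ with the same genus and punctures, and with as many boundary curves as we like. Proposition \ref{prop.local} then gives a homeomorphism $h_i$ from $K_i$ onto a domain $K_i'$ that agrees with $\phi$ on $\partial K_i$ and on the separating curves in $K_i$. We take $K_i'$ to have geodesic boundary.

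The domains $h_{i+1}(K_i)$ and $K_i'$ have the same boundary curves and share a separating curve, so they are isotopic. In particular $K_i'$ lies in the interior of $K_{i+1}'$. By Lemma \ref{lem.enough}(b) we may isotope the maps, in turn, so that $h_{i+1}$ extends $h_i$. Their union is an embedding $h\colon\Sigma\to\Sigma$ inducing $\phi$.

Finally, each $K_j$ is filled by two separating curves. As $\phi$ is surjective, both are in $K_i'$ for large $i$, and then $K_j\subset K_i'$. So $h$ is onto.
\end{proof}

\subsection{Algebraic characterization of separating twists}

The characterization rests on the following lemma, in which $c$ is an arbitrary curve.

\begin{lem}\label{lem.key}
Let $u,v\in\Mod(\Sigma)$ preserve orientation and let $n\neq0$. If $v$ commutes with $T_c^{jn}uT_c^{-jn}$ for all $j\ge0$, then $u(c)=c$ or $v(c)=c$.
\end{lem}

\begin{proof}
Suppose that $d=u(c)\neq c$. For $m=jn$, the class $v$ commutes with
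\[
w_m=(T_c^muT_c^{-m})u^{-1}=T_c^mT_d^{-m}.
\]
If $c$ and $d$ are disjoint, then $v(c)=c$ by \ref{F.twist}. Otherwise, two applications of \eqref{eq.twist} give
\[
\I(w_m(x),y)/m^2\longrightarrow \I(x,d)\I(d,c)\I(c,y)\qquad(j\to\infty)
\]
for all curves $x,y$. The left side is unchanged when $v$ is applied to $x$ and $y$. Taking $x=c$, we get $\I(v(c),d)\I(c,v(y))=\I(c,d)\I(c,y)$ for all $y$. So $v^{-1}(c)$ and $c$ cross the same curves, and $v(c)=c$.
\end{proof}

Let $G<\vI(\Sigma)$ have finite index, and fix $N\ge1$ such that $G$ contains the $N$th power of every element of $\vI(\Sigma)$. Write $C(f)$ for the centralizer of $f$ in $G$. We consider three conditions on $f\in G$:
\begin{enumerate}
\item\label{c1} The conjugacy class of $f$ in $G$ is countable.
\item\label{c2} If $u\in G\sm C(f)$, then only countably many elements of $G$ commute with every $gug^{-1}$, $g\in C(f)$.
\item\label{c3} If $u,v\in G\sm C(f)$, then $v$ fails to commute with some $f^juf^{-j}$, $j\ge0$.
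\end{enumerate}

\begin{lem}\label{lem.twists}
If $c$ is separating, $n\neq0$ and $f=T_c^n\in G$, then $f$ satisfies \textup{(\ref{c1})--(\ref{c3})}.
\end{lem}

\begin{proof}
The group $C(f)$ is the stabilizer of $c$ in $G$. So (\ref{c1}) holds because there are countably many curves, and (\ref{c3}) is Lemma \ref{lem.key}.

For (\ref{c2}), suppose $u(c)\ne c$, and let $Z$ be the subgroup of $G$ commuting with all the $gug^{-1}$. It is normalized by $C(f)$. Let $R$ be a side of $c$ of infinite type, and let $\vF$ be the set of separating curves in $R$ fixed by all of $Z$. For $z$ separating in $R$ we have $T_z^N\in C(f)$, so $T_z^N$ preserves $\vF$.

By Lemma \ref{lem.enough}(b), $u$ moves some separating curve $y$ in $R$. Lemma \ref{lem.key}, applied to $T_y^N$, shows that $y\in\vF$. By Lemma \ref{lem.limit}, any separating curve in $R$ that crosses a member of $\vF$ belongs to $\vF$. So by Lemma \ref{lem.enough}(a), $\vF$ contains every separating curve in $R$, and by part (b) the elements of $Z$ are the identity on $R$. This holds for each side of infinite type. Hence $Z$ is supported in a finite--type subsurface, and is countable.
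\end{proof}

\begin{prop}\label{prop.char}
Suppose that $f\in G$ has infinite order and that all its positive powers satisfy \textup{(\ref{c1})--(\ref{c3})}. Then some positive power of $f$ is a power of the twist about a separating curve.
\end{prop}

\begin{proof}
By (\ref{c1}), the centralizer of $f$ in $\vI(\Sigma)$ is a closed subgroup of countable index. Since $\vI(\Sigma)$ is closed in $\Mod(\Sigma)$, fact \ref{F.polish} and Baire's theorem show that this centralizer is open. So it contains the twists about all separating curves outside some principal domain. By Lemma \ref{lem.enough}(b), $f$ is supported in a finite--type subsurface.

Replace $f$ by a power which has the normal form \ref{F.NT}, with curve system $\sigma$, and which is an $N$th power in $\vI(\Sigma)$. Then all conjugates of $f$ in $\Mod(\Sigma)$ lie in $G$. If $z$ is any curve with $f(z)\ne z$, Lemma \ref{lem.key} with $u=v=f$ provides $j$ such that
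\[
u_z=(T_z^jfT_z^{-j})f^{-1}=T_z^jT_{f(z)}^{-j}\ \in\ G\sm C(f).
\]

Let $W$ be a component of $\Sigma\sm\sigma$ of infinite type. The group $C(f)$ preserves $\sigma$ and fixes the ends, so it preserves $W$. Moreover, uncountably many elements of $G$ are supported in $W$: take $N$th powers of products of twists about the subfamilies of an infinite, locally finite family of disjoint separating curves. If $f$ moved a curve $z$ lying outside $W$, then all these elements would commute with all $C(f)$-conjugates of $u_z$, contrary to (\ref{c2}). So $f$ fixes every curve outside $W$. It follows that $f$ has no pseudo-Anosov component, so that
\[
f=\prod_{a\in\sigma}T_a^{n_a},\qquad n_a\ne0 .
\]
It also follows that every $a\in\sigma$ borders $W$, for otherwise a curve crossing $a$ and no other member of $\sigma$ would lie outside $W$ and be moved by $f$.

Suppose that $\sigma$ contains distinct curves $a$ and $b$. We first check that they are not both cuffs of a pair of pants $P$ in $\Sigma\sm\sigma$. If they were, a loop crossing $P$ from $a$ to $b$ and returning through $W$ would have its homology class changed by $\pm n_a[a]\pm n_b[b]$. This class is nonzero, because some loop or proper line meets $a$ once and misses $b$: it crosses $P$ from $a$ to the third cuff or puncture, and otherwise stays in $W$. That contradicts $f\in\vI(\Sigma)$.

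Now cut $\Sigma$ along $\sigma$, so that $a$ and $b$ each give two boundary circles. For each of these four circles choose an essential proper arc with both ends on it. The four arcs can be chosen disjoint. Indeed, $W$ has infinite type, while any other component has at most one circle coming from $a$ and one from $b$, and is not a pair of pants if it has both. The arcs join up to form disjoint curves $x$ and $y$ such that, among the members of $\sigma$, the curve $x$ crosses only $a$ and the curve $y$ crosses only $b$. Both are moved by $f$. Every $f^ju_xf^{-j}$ is supported in a neighborhood of $a\cup x$, while $u_y$ is supported in a disjoint neighborhood of $b\cup y$. This contradicts (\ref{c3}).

So $\sigma$ has at most one curve, and it is nonempty since $f\neq1$. Thus $f$ is a power of a single twist, whose curve separates because $f$ acts trivially on homology.
\end{proof}

\subsection{The abstract commensurator}

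We finish with Ivanov's argument \cite{Ivanov}.

\begin{proof}[Proof of Theorem \ref{thm.commensurator}]
Let $\psi\colon G\to G'$ be an isomorphism between finite-index subgroups of $\vI(\Sigma)$. Conditions (\ref{c1})--(\ref{c3}) are preserved by isomorphisms. So by Lemma \ref{lem.twists} and Proposition \ref{prop.char}, for each separating curve $c$ there are a separating curve $\phi(c)$ and nonzero integers $m,n$ with
\[
\psi(T_c^n)=T_{\phi(c)}^m .
\]
By \ref{F.twist}, the map $\phi$ is well defined and preserves disjointness, and the same construction for $\psi^{-1}$ gives its inverse. By Theorem \ref{thm.graph}, $\phi$ is induced by some $h\in\Mod(\Sigma)$.

Let $g\in G$. Applying $\psi$ to $gT_c^ng^{-1}=T_{g(c)}^n$ shows that $\psi(g)h(c)=hg(c)$ for every separating curve $c$. By Lemma \ref{lem.enough}(b), $\psi(g)=hgh^{-1}$. Hence $\Mod(\Sigma)$ maps onto both $\Aut\vI(\Sigma)$ and $\Comm\vI(\Sigma)$.

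If $h\in\Mod(\Sigma)$ centralizes a finite-index subgroup of $\vI(\Sigma)$, then it commutes with a nonzero power of every separating twist. It therefore fixes every separating curve, and is trivial. So both maps are also injective.
\end{proof}

\end{document}
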